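\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{An Explicit Conjugacy for Tropical Markov Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jang's classification of the tropical Vieta action on Markov surfaces, for all parameters. The dynamics is deduced from one lemma, which expresses that every non-cubic monomial of the equation involves at most one variable. The conjugacy with the $(\infty,\infty,\infty)$-triangle group is given by a closed formula on an ideal triangle.
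\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\val)$ be an algebraically closed field with a nontrivial real valuation. Parameters $A,B,C,D\in K$, with valuations $a,b,c,d\in\R\cup\{\infty\}$, define the \emph{Markov surface}
\[S\colon X_1^2+X_2^2+X_3^2+X_1X_2X_3=AX_1+BX_2+CX_3+D.\]
Throughout, $\{i,j,k\}=\{1,2,3\}$ and $(A_1,A_2,A_3)=(A,B,C)$. The \emph{Vieta involution} $s_i$ replaces $X_i$ by $A_i-X_jX_k-X_i$. The three involutions generate a group $\Gamma\cong(\Z/2\Z)^{\ast3}$ (El'-Huti \cite{ElHuti}; see also the remark in \S\ref{sec:coordinates}).

Jang \cite{Jang} studied the action of $\Gamma$ on the \emph{skeleton} $Sk\subset\R^3$, the part of the tropicalization of $S$ given by
\[x_1+x_2+x_3=\min\{2x_1,2x_2,2x_3,a+x_1,b+x_2,c+x_3,d\}.\]
There $s_1$ acts by
\[(x_1,x_2,x_3)\mapsto(\min\{2x_2,2x_3,b+x_2,c+x_3,d\}-x_1,x_2,x_3),\]
and $s_2,s_3$ act by the symmetric formulae. As in \cite{Jang}, the parameters are called \emph{meromorphic} if $\min\{a,b,c,d\}<0$ and \emph{holomorphic} otherwise.

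\subsection{Main Result}

We reprove the main theorem of \cite{Jang}, including the refinements stated in sections 4 and 9 there. The group
\[G=\ker\bigl(\PGL_2(\Z)\to\PGL_2(\Z/2\Z)\bigr)\]
acts linearly on $\R^2/\{\pm1\}$, and acts on the hyperbolic plane $\Hh^2$ as the $(\infty,\infty,\infty)$-triangle reflection group.

\begin{theoremA}[Jang]\label{thm:A}
There is an isomorphism $\rho\colon\Gamma\to G$, taking $s_1,s_2,s_3$ to the reflections in the sides of an ideal triangle, with the following properties.
\begin{enumerate}[(a)]
\item For meromorphic parameters, there is a $\rho$-equivariant homeomorphism from $\Hh^2$ onto an invariant dense open subset $U\subset Sk$. The complement of $U$ is a countable union of rays.
\item For holomorphic parameters, there is a $\rho$-equivariant homeomorphism $\R^2/\{\pm1\}\to Sk$. Moreover, $X\mapsto(\min\{0,\val X_i\})_{i=1}^3$ is a $\Gamma$-equivariant map $S(K)\to Sk$.
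\end{enumerate}
\end{theoremA}

\subsubsection{Earlier Work}
We keep Jang's overall plan for part (a): find a triangular fundamental domain, reduce points into it, and extend a homeomorphism of triangles equivariantly. In \cite{Jang}, the triangle is found by classifying adjacent cells of the tropicalization, identifying $Sk$ with a plane, computing the three fixed curves and their intersections, and using that a simple closed curve bounds a disk. The reduction uses continued fractions and a real gcd function. Here these steps are replaced by Lemma~\ref{lem:fork}, a monotone limit (Proposition~\ref{prop:descent}), and an explicit map (Proposition~\ref{prop:halving}). In part (b) the parametrization is Jang's. We check it directly, without the Cayley cubic, and obtain the assertion on $K$-points from Gauss's lemma.

Several ideas are older. Descent by Vieta involutions goes back to Markov, and its tropical form appears as a greedy algorithm in \cite[\S7.5]{Jang}. Lemma~\ref{lem:fork}(c) is a tropical counterpart of the fork lemma of Bowditch \cite{Bow} and Maloni--Palesi--Tan \cite{MPT}. The relation between the holomorphic dynamics and the Euclidean algorithm is discussed by Spalding and Veselov \cite{SV}, who trace it to Cohn and Zagier. Our coordinates on the ideal triangle come from Selling's reduction of binary quadratic forms; see \cite{Conway}. More recently, Liu \cite{Liu} used Jang's work with $A=B=C=0$ to obtain a hyperbolic description of the special valuations on the complement of the Markov cubic.

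No result of these papers is needed below. We quote only Gauss's lemma and the classical facts on the ideal triangle group listed in \S\ref{sec:model}.

\subsection{Outline of the Proof, by an Example}

Take $a=-2$ and $b=c=d=\infty$, and put $y=-x$. Then $Sk$ is the boundary of the cone of triangle inequalities $y_i\le y_j+y_k$, truncated by $y_2+y_3\ge2$. With $w=y_2-y_3$, the face created by the truncation is the triangle $|w|\le y_1\le2$. Its slanted sides are fixed by $s_2$ and $s_3$. However, $s_1$ acts by $y_1\mapsto2+|w|-y_1$, which flips each vertical segment of the triangle. A fundamental domain $F$ is therefore obtained by shrinking each of these segments to its lower half (Figure~\ref{fig:example}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!35] (0,0)--(2,2)--(0,1)--(-2,2)--cycle;
\draw[dashed] (-2,2)--(2,2);
\draw[thick] (0,0)--(2,2)--(0,1)--(-2,2)--cycle;
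\draw[-latex] (0,1.95)--(0,1.08);
\draw[-latex] (1,1.95)--(1,1.56);
\draw[-latex] (-1,1.95)--(-1,1.56);
\draw[fill=white] (0,0) circle (.05);
\draw[fill=white] (2,2) circle (.05);
\draw[fill=white] (-2,2) circle (.05);
\node at (0,.6) {$F$};
\node at (1.3,.9) {$s_2$};
\node at (-1.3,.9) {$s_3$};
\node at (.45,1.45) {$s_1$};
\end{tikzpicture}
\caption{The truncation face in the $(w,y_1)$-plane. Each side of $F$ is labeled by the involution fixing it.}\label{fig:example}
\end{figure}

The same recipe works in general. The truncation may have up to four faces, but their union projects radially onto a triangle. The segments to be halved may point in any of the three coordinate directions, but they never meet. A single formula halves all of them, so we do not need to know which faces occur.

\subsection{Structure of the Paper}

Section~\ref{sec:vieta} fixes notation and proves the basic lemma. Section~\ref{sec:holomorphic} proves Theorem~\ref{thm:A}(b), and section~\ref{sec:meromorphic} proves Theorem~\ref{thm:A}(a).

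\section{Vieta Involutions on the Skeleton}\label{sec:vieta}

The parameters are arbitrary in this section.

\subsection{Coordinates}\label{sec:coordinates}

From now on we use the coordinates $y=-x$, and set $(\alpha_1,\alpha_2,\alpha_3,\delta)=-(a,b,c,d)$. The skeleton is the set where $\sigma=y_1+y_2+y_3$ equals the maximum of the seven \emph{terms}
\[2y_1,\quad 2y_2,\quad 2y_3,\quad \alpha_1+y_1,\quad \alpha_2+y_2,\quad \alpha_3+y_3,\quad \delta.\]
It is the boundary of the $3$-dimensional convex polyhedron on which $\sigma$ is at least every term. Let $f_i$ be the maximum of the five terms not involving $y_i$. Then $s_i$ replaces $y_i$ by $y_i'=f_i-y_i$, and the equation of $Sk$ can be written as
\begin{equation}\label{eqn:skeleton}
y_j+y_k=\max\{y_i,y_i',\alpha_i\}.
\end{equation}
This is symmetric in $y_i$ and $y_i'$, so $Sk$ is invariant.

We will use three continuous functions for each index:
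\[t_i=\sigma-2y_i,\qquad h_i=\sigma-f_i,\qquad e_i=t_i-h_i=y_i'-y_i.\]
Thus $e_i\circ s_i=-e_i$, and $s_i$ fixes exactly the points where $e_i=0$. On $Sk$ we have $t_i\ge0$ and $h_i\ge0$. In particular $Sk$ lies in the cone $\cone=\{t_1,t_2,t_3\ge0\}$, on which all coordinates are nonnegative because
\begin{equation}\label{eqn:sum}
t_i+t_j=2y_k.
\end{equation}
We call a point \emph{positive} if its three coordinates are positive.

\begin{remark}
The action on $Sk$ is well defined because $\Gamma$ is a free product. Here is a check of this in any characteristic. Call $-\val X$ the \emph{size} of $X\in K$, and fix a size $N>\max\{0,\alpha_1,\alpha_2,\alpha_3\}$. Consider a point of $S(K)$ whose coordinates have size at least $N$. If $X_i$ is not the unique largest coordinate, then $A_i-X_jX_k-X_i$ has the size of $X_jX_k$, so applying $s_i$ makes it the unique largest. Now choose $X_i,X_j$ of size $N$. The two solutions $X_k$ have a sum of size $2N$, so one of them has size at least $2N$. Starting at this point, each letter of a reduced word whose first letter to act is $s_i$ increases the sum of the sizes. Such a word is therefore nontrivial in $\Gamma$.
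\end{remark}

\subsection{The Fork Lemma}

\begin{lemma}\label{lem:fork}
The following hold at every point of $Sk$.
\begin{enumerate}[(a)]
\item We have $\min\{h_i,h_j\}=0$ and $h_j\le t_i$.
\item If $e_i\le0$, then $h_j=0$; that is, $s_j$ replaces $y_j$ by $y_i+y_k$.
\item If $e_i\le0$ and $e_j\le0$, then $y_k=0$. Conversely, if $y_k=0$, then $e_i=e_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) No term involves both $y_i$ and $y_j$, so $\max\{f_i,f_j\}=\sigma$. Also $f_j\ge2y_i$.

(b) We have $h_j\le t_i\le h_i$, so $h_j=\min\{h_i,h_j\}=0$.

(c) If $e_i,e_j\le0$, then $h_i=h_j=0$ by (b), so $2y_k=e_i+e_j\le0$ by \eqref{eqn:sum}. If $y_k=0$, then $t_i=t_j=0$ by \eqref{eqn:sum}, and $h_i=h_j=0$ by (a).
\end{proof}

\subsection{The Model Group}\label{sec:model}

Define $\rho(s_i)=r_i$, where
\[r_1=\begin{bmatrix}-1&-2\\0&1\end{bmatrix},\qquad r_2=\begin{bmatrix}1&0\\-2&-1\end{bmatrix},\qquad r_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.\]
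On the upper half plane these act by $z\mapsto-\bar z-2$, $z\mapsto-\bar z/(2\bar z+1)$ and $z\mapsto-\bar z$. They are the reflections in the sides of the ideal triangle
\[T=\{z\in\Hh^2: -1\le\Re z\le0,\ |z+\tfrac12|\ge\tfrac12\}.\]
We use the following classical facts; see \cite[\S7.1]{Rat} and \cite[\S III.1]{Kob}.
\begin{enumerate}[(T1)]
\item The group $G$ is the free product of the groups $\langle r_i\rangle$. Hence $\rho$ is an isomorphism.
\item The tiles $gT$, $g\in G$, form a locally finite closed cover of $\Hh^2$.
\item If $z,gz\in T$ and $g\ne1$, then $g$ is one of the $r_i$ and $gz=z$.
\end{enumerate}

\section{The Case of Holomorphic Parameters}\label{sec:holomorphic}

In this section $\alpha_1,\alpha_2,\alpha_3,\delta\le0$. On $\cone$ we then have $\alpha_i+y_i\le2y_i$ and $\delta\le2y_i$. It follows that $Sk=\partial\cone$, the set of nonnegative triples in which one entry is the sum of the other two, and that
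\begin{equation}\label{eqn:holomorphic}
y_i+y_i'=2\max\{y_j,y_k\}\quad\text{on }Sk.
\end{equation}
The next two propositions make up Theorem~\ref{thm:A}(b).

\begin{proposition}\label{prop:linear}
The map $\phi(\pm(u,v))=(|u|,|v|,|u+v|)$ is a $\rho$-equivariant homeomorphism $\R^2/\{\pm1\}\to Sk$.
\end{proposition}
\begin{proof}
Put $(u_1,u_2,u_3)=(u,v,-u-v)$. These numbers sum to zero, so one of their absolute values is the sum of the other two. Conversely, a point of the face $y_i=y_j+y_k$ has the unique preimage given by $(u_j,u_k)=\pm(y_j,y_k)$. So $\phi$ is bijective, and its inverse is continuous on each of the three closed faces.

The matrix $r_i$ preserves $|u_j|$ and $|u_k|$, and changes $|u_i|=|u_j+u_k|$ into $|u_j-u_k|$. This agrees with \eqref{eqn:holomorphic}, since $|u_j+u_k|+|u_j-u_k|=2\max\{|u_j|,|u_k|\}$.
\end{proof}

\begin{proposition}
Setting $y_i=\max\{0,-\val X_i\}$ defines a $\Gamma$-equivariant map $S(K)\to Sk$.
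\end{proposition}
\begin{proof}
Let $y_i$ be a largest coordinate. If $y_i>y_j+y_k$, then $X_i^2$ has strictly larger size than every other monomial in the equation of $S$. If $y_i<y_j+y_k$, then $y$ is positive and the same is true of $X_1X_2X_3$. Both are impossible, so $y\in Sk$.

Now let $i$ be any index. The $i$-th coordinates of $X$ and $s_iX$ are the roots of
\[Y^2+(X_jX_k-A_i)Y+(X_j^2+X_k^2-A_jX_j-A_kX_k-D).\]
Gauss's lemma says that the largest size of a coefficient is additive under products of polynomials. For the polynomial above, this largest size is therefore $y_i(X)+y_i(s_iX)$. On the other hand, every coefficient has size at most $2\max\{y_j,y_k\}$. Equality holds for the first coefficient if $y_j=y_k=0$, for the second if $y_j=y_k>0$, and for the third if $y_j\ne y_k$. By \eqref{eqn:holomorphic}, $y_i(s_iX)=y_i'$.
\end{proof}

\section{The Case of Meromorphic Parameters}\label{sec:meromorphic}

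In this section $\max\{\alpha_1,\alpha_2,\alpha_3,\delta\}>0$, so $(0,0,0)\notin Sk$. Borrowing the names from \cite{Jang}, define the \emph{ping-pong table} and the \emph{boundary rays} by
\[F=\{y\in Sk: y\text{ is positive and }e_1,e_2,e_3\ge0\},\qquad R_k=\{y\in Sk:y_k=0\}.\]
On $\cone$, the condition $y_k=0$ forces $y_i=y_j$. The equation of $Sk$ then shows that $R_k$ is the ray
\[y_k=0,\qquad y_i=y_j\ge\theta_k:=\max\{0,\alpha_i,\alpha_j,\tfrac12\alpha_k,\tfrac12\delta\}.\]

\subsection{Ascent and Descent}

\begin{lemma}\label{lem:ascent}
Let $\gamma\in\Gamma$ be nontrivial.
\begin{enumerate}[(a)]
\item If $y\in F$, then $\gamma y$ is positive. If also $\gamma y\in F$, then $\gamma$ is one of the $s_i$ and $\gamma y=y$.
\item The set $\gamma R_k$ is a ray.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\gamma=s_{i_n}\cdots s_{i_1}$ as a reduced word.

(a) For $y\in Sk$, Lemma~\ref{lem:fork}(c) and $e_i\circ s_i=-e_i$ give
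\begin{equation}\label{eqn:ascent}
y\text{ positive},\ e_i(y)\ge0\quad\Longrightarrow\quad s_iy\text{ positive},\ e_j(s_iy)>0,\ e_k(s_iy)>0.
\end{equation}
By induction, $\gamma y$ is positive and every letter after the first strictly increases a coordinate. So $e_{i_n}(\gamma y)<0$, unless $n=1$ and $e_{i_1}(y)=0$.

(b) On $R_k$ we have $e_i=e_j=0$, hence $h_1=h_2=h_3=0$, by Lemma~\ref{lem:fork}. So the first letter replaces a coordinate by the sum of the other two. Whenever a letter $s_m$ acts in this way, it does not decrease the coordinate, so $e_m\le0$ afterwards. By Lemma~\ref{lem:fork}(b), the next letter then acts in this way too. Thus the injective map $\gamma|_{R_k}$ is the restriction of a linear map.
\end{proof}

\begin{proposition}\label{prop:descent}
Every $\Gamma$-orbit in $Sk$ meets $F$ or a boundary ray.
\end{proposition}
\begin{proof}
Starting from any point, apply some $s_i$ with $e_i<0$ for as long as possible. If the process stops, the last point lies in $F$ or has a zero coordinate.

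Suppose it never stops. The coordinates are nonincreasing and nonnegative, so the points converge to some $p\in Sk$. The steps tend to zero, so $e_i(p)=0$ for each index $i$ used infinitely often. No index is used twice in a row, so there are at least two such indices $i,j$. Hence $p_k=0$ by Lemma~\ref{lem:fork}(c).

If $k$ is also used infinitely often, the same lemma gives $p=(0,0,0)$, which is not in $Sk$. Otherwise the $k$-th coordinate is eventually constant, hence eventually zero. From then on $e_i=e_j=0$ by Lemma~\ref{lem:fork}(c), so $i$ and $j$ are never used again. This is a contradiction.
\end{proof}

\subsection{The Shape of the Ping-pong Table}

The truncation described in the introduction is, apart from its three corners, the set
\[\Delta=\bigl\{y\in\cone: y\text{ is positive and }\sigma=\max\{\alpha_1+y_1,\alpha_2+y_2,\alpha_3+y_3,\delta\}\bigr\}\subset Sk.\]
We construct homeomorphisms $T\to\Delta\to F$. For the first, put
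\[q(z)=(|z|^2,1,|z+1|^2),\qquad
\lambda(y)=\max\Bigl\{\frac{\alpha_1}{y_2+y_3},\frac{\alpha_2}{y_1+y_3},\frac{\alpha_3}{y_1+y_2},\frac{\delta}{\sigma}\Bigr\}.\]

\begin{lemma}\label{lem:radial}
The map $\beta(z)=\lambda(q(z))\,q(z)$ is a homeomorphism $T\to\Delta$. We have $t_i(\beta(z))=0$ if and only if $r_iz=z$.
\end{lemma}
\begin{proof}
At $q(z)$ we have
\[(t_1,t_2,t_3)=2\,(1+\Re z,\ |z|^2+\Re z,\ -\Re z).\]
So $z\in T$ if and only if $q(z)\in\cone$, and $t_i(q(z))$ vanishes exactly on the mirror of $r_i$. The map $q$ is a homeomorphism from $T$ onto the set of positive points of $\cone$ with $y_2=1$. Indeed, its inverse is
\[z=\tfrac12\bigl(-t_3+\sqrt{-1}\,\sqrt{t_1t_2+t_2t_3+t_3t_1}\,\bigr),\]
where $t_1t_2+t_2t_3+t_3t_1=4y_1y_2-t_3^2$ is positive because at most one $t_i$ vanishes, by \eqref{eqn:sum}.

Now let $y\in\cone$ be positive and let $\mu>0$. At $\mu y$, the inequalities $\sigma\ge\alpha_i+y_i$ and $\sigma\ge\delta$ become $\mu\ge\alpha_i/(y_j+y_k)$ and $\mu\ge\delta/\sigma(y)$. Thus $\mu y\in\Delta$ if and only if $\mu=\lambda(y)$. The function $\lambda$ is continuous, and it is positive because the parameters are meromorphic. So $\beta$ is a homeomorphism, with inverse $y\mapsto q^{-1}(y/y_2)$.
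\end{proof}

The second homeomorphism halves the segments. Write $h=(h_1,h_2,h_3)$.

\begin{proposition}\label{prop:halving}
The map $\psi(y)=y-\frac12h(y)$ is a homeomorphism $\Delta\to F$, with inverse $y\mapsto y+h(y)$. We have $e_i(\psi(y))=0$ if and only if $t_i(y)=0$.
\end{proposition}
\begin{proof}
Both maps are continuous. We check the remaining assertions at each point $p\in\Delta\cup F$.

Suppose $h(p)=0$. Then both maps fix $p$, and $e_i(p)=t_i(p)\ge0$ for all $i$, so $p\in F$. Also $p\in\Delta$. Otherwise only quadratic terms attain $\sigma$ at $p$. At least two of them do, because $f_1=f_2=f_3=\sigma$, and then $p$ has a zero coordinate by \eqref{eqn:sum}.

Suppose instead that $h_i(p)>0$. Then only $2y_i$ and $\alpha_i+y_i$ can attain $\sigma$ at $p$. The latter does attain it: by definition if $p\in\Delta$, and because $t_i(p)\ge h_i(p)>0$ if $p\in F$. Hence $y_j+y_k=\alpha_i$ on the line through $p$ parallel to the $y_i$-axis. On this line $f_i$ is constant, and with $L=2\alpha_i-f_i$ we have
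\[h_i=y_i+\alpha_i-f_i,\qquad t_i=L-h_i,\qquad e_i=L-2h_i.\]
By \eqref{eqn:skeleton}, the line meets $Sk$ in the segment $0\le h_i\le L$. Where $0<h_i\le L$, Lemma~\ref{lem:fork}(a) gives
\begin{equation}\label{eqn:others}
h_j=h_k=0,\qquad e_j=t_j>0,\qquad e_k=t_k>0,
\end{equation}
and the point is positive by \eqref{eqn:sum}. Consequently, on the half-line $h_i>0$,
\[\Delta\text{ is the interval }0<h_i\le L,\qquad F\text{ is the interval }0<h_i\le L/2.\]
On these intervals, $\psi$ halves the coordinate $h_i$ and $y\mapsto y+h(y)$ doubles it, so they are inverse bijections. Finally, $e_i(\psi(y))=L-h_i(y)=t_i(y)$, and by \eqref{eqn:others} none of $e_j,t_j,e_k,t_k$ vanishes on either interval.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(a)}

Let $U=\Gamma F$. By Lemma~\ref{lem:ascent}(a), $U$ misses the boundary rays. So Proposition~\ref{prop:descent} gives
\[Sk\setminus U=\Gamma(R_1\cup R_2\cup R_3).\]
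This is a countable union of rays by Lemma~\ref{lem:ascent}(b). It has area zero in each $2$-dimensional face of $Sk$, and these faces cover $Sk$. Hence $U$ is dense.

By Lemma~\ref{lem:radial} and Proposition~\ref{prop:halving}, the map $\Psi_0=\psi\circ\beta$ is a homeomorphism $T\to F$, and $s_i$ fixes $\Psi_0(z)$ if and only if $r_i$ fixes $z$. Comparing (T3) with Lemma~\ref{lem:ascent}(a), we find for $z,z'\in T$ and $\gamma\in\Gamma$ that
\[\rho(\gamma)z=z'\iff\gamma\Psi_0(z)=\Psi_0(z').\]
Therefore $\Psi(\rho(\gamma)z)=\gamma\Psi_0(z)$ defines an equivariant bijection $\Psi\colon\Hh^2\to U$. It is continuous by (T2).

It remains to show that $U$ is open and $\Psi^{-1}$ is continuous. Consider the $s_i$-invariant open set
\[W_i=\{y\in Sk: e_j>0\text{ and }e_k>0\text{ at both }y\text{ and }s_iy\}.\]
At a point of $F$, at most one of $e_1,e_2,e_3$ vanishes, by Lemma~\ref{lem:fork}(c). So \eqref{eqn:ascent} gives $F\subset W_1\cup W_2\cup W_3$. Points of $W_i$ are positive, since $t_j\ge e_j>0$ and $t_k\ge e_k>0$. Hence the relatively closed halves $\{e_i\ge0\}$ and $\{e_i\le0\}$ of $W_i$ lie in $F$ and $s_iF$ respectively. On these halves $\Psi^{-1}$ equals $\Psi_0^{-1}$ and $r_i\Psi_0^{-1}s_i$, so $\Psi^{-1}$ is continuous on $W_i$. Thus $U$ is the union of the open sets $\gamma W_i$, and $\Psi^{-1}$ is continuous on each of them by equivariance. \qed

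\end{document}
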